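\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\h}{{\mathbf h}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Cyclic thermodynamic processes\\ without spectral deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-level system is coupled, periodically in time, to several reservoirs of free fermions. We give a short proof of the theorem of Abou Salem and Fr\"ohlich that, at weak coupling, the state converges to a time-periodic state, which is the zero-energy resonance of the Floquet Liouvillean. The proof compares the true dynamics with one in which the reservoirs are reset once. It uses the Dyson series, Wick's theorem and a second-order computation over a finite time. We also derive strict positivity of the entropy production from the Born approximation. Examples show where the hypotheses of the original statements have to be made precise.
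\end{abstract}

\section{Introduction}

Abou Salem and Fr\"ohlich [A-SF] proposed a microscopic model of a heat engine: a two-level system $\Sigma$ with a time-periodic coupling to $n$ reservoirs of free fermions. Their main theorem (Theorem 5.1 there) says that, at weak coupling, the state converges to a time-periodic state given by a zero-energy resonance. From it they deduce strict positivity of the entropy production per cycle (Theorem 6.3 there). Their argument combines modular theory, an extended Hilbert space, complex translations and degenerate perturbation theory. It follows the spectral method of [JP1]; see [BBJPP] for a recent review.

In this paper, convergence is reduced to one inequality. Let $S$ be the largest asymptotic oscillation of a normalized multi-time correlation function, and let $g$ be the coupling constant. Resetting the reservoirs to equilibrium changes such an oscillation by $O(g^2)S$, however long the evolution after the reset lasts. During a time $T$ after the reset, the small system forgets a fraction at least about $g^2\Gamma_T/2$ of its state, and the Fermi Golden Rule gives $\Gamma_T\to\infty$. For one large, fixed $T$ the second effect beats the first, and this forces $S=0$.

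The closest earlier alternative to the spectral method is that of De Roeck and Kupiainen [DRK], for bosonic reservoirs and time-independent couplings. They also start from the Dyson series and Wick's theorem, and they need less decay of correlations than we do. They then use a polymer expansion and Davies' weak coupling limit [Da], both of which we avoid. The identity behind Lemma 4.1 is a fermionic version of the comparison identity of Liu and Lu [LL], who gave a rigorous proof of an error bound from [MSHP]; see also [HZPL, AN]. Resetting the reservoirs is used as a numerical method in [PGCPG]. Our contribution is to bound the error of a reset by $S$ itself, which turns an approximation into a contraction in the spirit of Dobrushin [Do]. The link between entropy production and non-trivial scattering, used in section 6, is familiar for quasi-free systems [Ne, AJR].

Our convergence theorem covers every $n$, every observable and every initial state of $\Sigma$, and it replaces analyticity of the form factors by finite smoothness. The printed hypotheses of [A-SF] do, however, need care at three points. The Golden Rule must be imposed at the Floquet side bands. The form factors, with the density of states included, must vanish at zero energy. Strict positivity is proved when at least two channels are open. Appendix A shows that the conclusions can fail if any one of these conditions is dropped.

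The paper is organized as follows. Section 2 recalls the general notions, and section 3 defines the model. Section 4 contains the two lemmas from which convergence is deduced in section 5. Section 6 treats entropy production.

\section{General considerations}

Let $(\cO,\alpha_0)$ be a $C^*$-dynamical system, and let $V(t)=V(t)^*\in\cO$ be bounded, measurable and $\tau$-periodic in $t$. Put $v(t)=\alpha_0^t(V(t))$, and let $U(t,s)\in\cO$ be the unitary solution of
\[
i\partial_tU(t,s)=g\,v(t)U(t,s),\qquad U(s,s)=1,
\]
given by the Dyson series. The perturbed dynamics is
\[
\alpha_g^{s,t}(a)=\alpha_0^{-s}\big(U(s,t)\alpha_0^t(a)U(t,s)\big),\qquad \alpha_g^t:=\alpha_g^{0,t}.
\]
Since $\alpha_0^\tau(U(t,s))=U(t+\tau,s+\tau)$, it satisfies
\begin{equation}\label{group}
\alpha_g^{r,s}\circ\alpha_g^{s,t}=\alpha_g^{r,t},\qquad \alpha_g^{s+\tau,t+\tau}=\alpha_g^{s,t}.
\end{equation}

\medskip\noindent{\bf Zero-energy resonance.}
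On continuous $\tau$-periodic functions $A:\R\to\cO$, the formula
\[
(e^{irK_g}A)(t)=\alpha_g^{t,t+r}(A(t+r))
\]
defines a strongly continuous group of isometries, as in [Ho]. Its generator $K_g$ is the Floquet Liouvillean. It becomes the operator $-i\partial_t+L_g(t)$ of [A-SF] when $a\in\cO$ is identified with the GNS vector $a\Omega$. For a state $\omega$, put $\overline\omega(A)=\tau^{-1}\int_0^\tau\omega(A(t))\,dt$. The \emph{zero-energy resonance} is the residue
\begin{equation}\label{res}
\Lambda(A)=\lim_{z=-i\epsilon,\ \epsilon\downarrow0}z\,\overline\omega\big((z-K_g)^{-1}A\big),
\end{equation}
if this limit exists. In [A-SF] the resonance is written as a vector $\tilde\Omega_{g,(0)}$, obtained from the Riesz projection at $0$ of a complex translate of $K_g^*$ and a regulator $D$. The pairing of that vector with $D^{-1}A\Omega$ is, by construction, the residue at $0$ of the continued resolvent. So it equals (\ref{res}) whenever the translation is available.\footnote{We use (\ref{res}) because the translation is in fact not available for the coupling (\ref{V}). In the glued Araki--Wyss representation, $b^*(f)\Omega$ is a one-particle vector supported on a half-line, so it is translation analytic only if $f=0$. The rule $b^\#(f)\mapsto a^\#(f_{\beta,\mu})$ used in [A-SF] is valid only for the sum $b(f)+b^*(f)$.}

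\medskip\noindent{\bf Relative entropy.}
In section 6, and only there, we use two standard facts about Araki's relative entropy $\Ent(\cdot|\cdot)\ge0$. It does not increase when both states are restricted to a subalgebra [OP]. If $\omega$ is a KMS state at the value $-1$ for the group generated by $\delta_\omega$, and $U$ is a unitary in the domain of $\delta_\omega$, then [JP2]
\begin{equation}\label{balance}
\Ent(\omega^U|\omega)=i\,\omega(U^*\delta_\omega(U)),\qquad\omega^U:=\omega(U^*\cdot\,U).
\end{equation}

\medskip\noindent{\bf Summary of main results.}
For the model below, Theorem 5.1 shows that $\omega\circ\alpha_g^{N\tau+t}$ converges as $N\to\infty$, and identifies the limit with $\Lambda$. Theorem 6.3 bounds the entropy production per cycle from below by a positive multiple of $g^4$.

\section{The Model}

\subsection{The small system}
The algebra of $\Sigma$ is $M_2(\C)$, and its Hamiltonian is $\omega_0\sigma_3$. We normalize $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$; this only rescales $g$. The initial state $\omega^\Sigma$ is arbitrary.

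\subsection{The reservoirs}
Each reservoir is described by the CAR algebra over $\h=L^2(\R_+,du;\cB)$, where $\cB$ is a separable Hilbert space. The density of states $m(u)$ of [A-SF] is absorbed into the wave functions, and scalar products are linear in the second argument. The free dynamics is $b_i^\#(h)\mapsto b_i^\#(e^{itu}h)$, where $b_i^\#$ is $b_i$ or $b_i^*$. We call these operators \emph{fields}.

The initial state $\omega^{R_i}$ is gauge invariant and quasi-free, with
\[
\omega^{R_i}(b_i^*(h)b_i(h'))=\la h',\rho_ih\ra,\qquad \rho_i(u)=\big(1+e^{\beta_i(u-\mu_i)}\big)^{-1},\quad\beta_i>0.
\]
Both non-zero contractions of $b_i^\#(h)$ with $b_i^\#(h')$ are controlled by
\[
\kappa_i(h,h')=|\la h,\rho_ih'\ra|+|\la h,(1-\rho_i)h'\ra|.
\]

\subsection{The coupled system}
The algebra $\cO$ is the ordinary tensor product of $M_2(\C)$ and the $n$ CAR algebras. We let it act on $\C^2$ tensored with $n$ Fock spaces. There we also have the \emph{parities} $P_i=(-1)^{N_i}$, where $N_i$ is the number operator. The operator $P_i$ anticommutes with the fields of reservoir $i$, commutes with the other generators, and is fixed by the free dynamics $\alpha_0$.

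The partial expectation
\[
E=\mathrm{id}\otimes\omega^{R_1}\otimes\dots\otimes\omega^{R_n}:\cO\to M_2(\C)
\]
is a contraction and commutes with $\alpha_0$. The initial state is $\omega=\omega^\Sigma\circ E$. The interaction is
\begin{equation}\label{V}
V(t)=\sum_{i=1}^n\big\{\sigma_-b_i^*(f_i(t))+\sigma_+b_i(f_i(t))\big\}.
\end{equation}
Thus $v(t)$ is given by the same formula with $f_i(t)$ replaced by
\[
F_i(t)=e^{it(u-2\omega_0)}f_i(t).
\]
With $\nu=2\pi/\tau$ and $m\in\Z$, define
\[
u_m=2\omega_0+m\nu,\qquad f_{i,m}(u)=\frac1\tau\int_0^\tau e^{im\nu t}f_i(t,u)\,dt.
\]
The \emph{channel} $(i,m)$ is \emph{open} if $u_m>0$ and $f_{i,m}(u_m)\ne0$. We make the following assumptions.

\begin{itemize}
\item[(H1)] \emph{Periodicity.} Each map $t\mapsto f_i(t)$ is measurable and $\tau$-periodic.
\item[(H2)] \emph{Regularity.} The functions $f_i(t)$ are bounded in the Sobolev space $H^3(\R_+;\cB)$, uniformly in $t$, and $f_i(t,0)=0$.
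\item[(H3)] \emph{Fermi Golden Rule.} At least one channel is open.
\end{itemize}

We compare these with (A1)--(A4) of [A-SF]. Assumption (A1) gives (H1). The Sobolev bound follows from (A2), which is used there uniformly in $t$. Indeed, if $G$ is the Hardy class function in (A2), then $f_i(u)=e^{-\beta_i\mu_i/2}(1-\rho_i(u))^{-1/2}\overline{G(-u)}$ for $u>0$. Since $m(0)=0$, the vanishing at $u=0$ is automatic for form factors that are bounded near $0$ before $\sqrt{m(u)}$ is absorbed. It therefore follows from (A4) if the analyticity in (A4) refers to those form factors. Otherwise it has to be added, by Example 1 in Appendix A.

Assumption (H3) says that the coupling is effective in second order. This is the meaning given to (A3) in [A-SF], and the resonance widths computed there are sums over side bands. The formula displayed in (A3) tests only the energy $2\omega_0$, which is not sufficient, by Example 2.

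\begin{lemma}\label{decay}
If $h,h'\in H^3(\R_+;\cB)$ vanish at $0$, then
\[
\kappa_i(h,e^{itu}h')\le C\|h\|_{H^3}\|h'\|_{H^3}(1+|t|)^{-3}.
\]
In particular, under (H2),
\[
c_0:=\sum_i\int_0^\infty dt\int_{-\infty}^0ds\;\kappa_i(F_i(t),F_i(s))<\infty,
\]
and $|h|_i:=\int_\R\kappa_i(h,F_i(s))\,ds$ is finite for $h\in C_c^\infty((0,\infty);\cB)$.
\end{lemma}

\begin{proof}
The function $\la h(u),h'(u)\ra_\cB$, multiplied by $\rho_i(u)$ or by $1-\rho_i(u)$, has three integrable derivatives. It vanishes at $0$ together with its first derivative. Integrate by parts three times.
\end{proof}

\section{Resetting the reservoirs}

Put $\omega_s=\omega\circ\alpha_g^{s,0}$. This is the state at time $0$ of a system started at time $s$:
\begin{equation}\label{omegas}
\omega_s(a)=\omega^\Sigma\circ\alpha_0^{-s}\circ E\big(U(s,0)\,a\,U(0,s)\big).
\end{equation}
Define the asymptotic oscillation of $a\in\cO$ by
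\[
|a|_*=\sup_{\omega,\omega'}\ \limsup_{s,s'\to-\infty}|\omega_s(a)-\omega'_{s'}(a)|,
\]
where $\omega,\omega'$ run over all initial states of the form $\omega^\Sigma\circ E$. This is a seminorm, and
\begin{equation}\label{semi}
|1|_*=0,\qquad |a|_*\le2\|a\|,\qquad |\alpha_g^\tau(a)|_*=|a|_*.
\end{equation}
The last property holds because $\omega_s\circ\alpha_g^\tau=\omega_{s-\tau}$, by (\ref{group}). Our goal is to show that this seminorm vanishes.

Write $X(t)=U(0,t)XU(t,0)$. A \emph{word} is a product
\[
W=X_1(t_1)\cdots X_k(t_k),\qquad t_1\le\dots\le t_p\ge\dots\ge t_k\quad\text{for some }p,
\]
with real times and with the following two properties.
\begin{itemize}
\item Each \emph{letter} $X_j$ has norm at most $1$, and is a matrix, a parity or a field. Each $P_i$ occurs an even number of times.
\item The sum of $|h|_i$ over all field letters $b_i^\#(h)$ is at most $|g|$.
\end{itemize}
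The parities cancel in pairs, so $W\in\cO$, and $\|W\|\le1$. Hence
\[
S:=\sup\{|W|_*: W\text{ is a word}\}\le2.
\]
We have $\alpha_g^\tau(X(t))=(\alpha_0^\tau X)(t+\tau)$ and $|e^{i\tau u}h|_i=|h|_i$. So $\alpha_g^\tau$ maps words to words and advances their times by $\tau$. By (\ref{semi}), $S$ is also the supremum over words whose times are all nonnegative.

For such a word, replacing $W$ by the matrix $E(W)$ amounts to resetting the reservoirs at time $0$.

\begin{lemma}\label{reset}
Assume (H1) and (H2), and put $c=4c_0+2$. If $W$ is a word with nonnegative times, then
\[
|W-E(W)|_*\le(e^{cg^2}-1)\,S.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Wick's theorem.}
Let $M$ be a product of matrices, fields and parities, with each $P_i$ occurring an even number of times. Then $E(M)$ is a sum over the pairings of the fields in $M$. A pair contributes only if it joins $b_i$ and $b_i^*$ of the same reservoir. The sign of a pairing has a factor $-1$ for each crossing of two pairs of the same reservoir. It has another for each $P_i$ enclosed by a pair of reservoir $i$.

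Mark some disjoint pairs $(\phi,\phi')$, and let $M'$ be $M$ with each marked field replaced by the parity of its reservoir. An unmarked pair crosses a marked pair precisely when it encloses exactly one of the two corresponding new parities. Hence the pairings of $M$ that contain the marked pairs add up to
\begin{equation}\label{wick}
\pm\prod_{\rm marked}\omega(\phi\phi')\;E(M').
\end{equation}
The sign depends only on the order of the marked fields and the parities of $M$.

\emph{Step 2: inclusion--exclusion.}
Fix $s<0$. In
\[
U(s,0)\,W\,U(0,s)=U(s,0)\,\big[U(0,t_1)X_1U(t_1,t_2)\cdots X_kU(t_k,0)\big]\,U(0,s),
\]
time runs up from $s$ to $t_p$ and back down to $s$. Expand each propagator in its Dyson series, and apply $E$ and Wick's theorem. A \emph{vertex} is a factor $\pm ig\,\sigma_-b_i^*(F_i(t))$ or $\pm ig\,\sigma_+b_i(F_i(t))$ in this expansion. The terms with $N$ vertices have total size at most $C^N(N+k)!!/N!$, with $C$ depending on $s$ and $W$. This is summable even after multiplication by $2^{N+k}$, which justifies the rearrangements below.

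Call a pair a \emph{link} if it joins a field inside the square bracket to a field outside it. The pairings without links add up to $E(U(s,0)E(W)U(0,s))$. Their indicator function is $\sum_\lambda(-1)^{|\lambda|}$, where $\lambda$ runs over all subsets of the set of links of the pairing.

Now fix $\lambda$: for each of its ends, specify either a field letter, or a vertex with its type, its time and its leg (ascending or descending). Apply (\ref{wick}) with $\lambda$ as the marked pairs, and sum over all unmarked vertices. This sum restores the propagators between consecutive letters and marked vertices. Up to a scalar, the result is $E(U(s,0)W_\lambda U(0,s))$. Here $W_\lambda$ is obtained from $W$ by inserting $\sigma_\pm(t)P_i(t)$ at each marked vertex, and by replacing each marked field letter by $P_i$.

The times in $W_\lambda$ still rise and then fall, and each link adds two equal parities. Thus \emph{$W_\lambda$ is again a word}, and it does not depend on $s$. The empty set gives $W$ itself. By (\ref{omegas}),
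\begin{equation}\label{identity}
\omega_s(E(W)-W)=\int\mathbf 1\{\text{all times in }\lambda\text{ are}\ge s\}\;\omega_s(W_\lambda)\,d\gamma(\lambda).
\end{equation}
The complex measure $\gamma$ lives on nonempty finite sets of links and is independent of $s$ and $\omega^\Sigma$. Up to a phase, its density is the product of the contractions in $\lambda$, with a factor $g$ for each marked vertex.

\emph{Step 3: the bound.}
The outer end of a link is a vertex at a negative time, on one of two legs. If the inner end is a vertex, it lies at a positive time, on one of two legs. Such links have total absolute weight at most $4c_0g^2$. Links whose inner end is a field letter have total absolute weight at most $2|g|\sum|h|_i\le2g^2$. So the sets of $j$ links have total weight at most $(cg^2)^j/j!$, and $\|\gamma\|\le e^{cg^2}-1$.

Subtract two instances of (\ref{identity}) and let $s,s'\to-\infty$. For each $\lambda$, the indicators are eventually $1$. The difference of the integrands is bounded by $2$, so Fatou's lemma gives
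\[
|E(W)-W|_*\le\int|W_\lambda|_*\,d|\gamma|(\lambda)\le(e^{cg^2}-1)S.\qedhere
\]
\end{proof}

It remains to see what happens during a finite time after a reset.

\begin{lemma}\label{second}
Assume (H1)--(H3). Put $G_i=\int_0^TF_i(t)\,dt$ and $\Gamma_T=\sum_i\|G_i\|^2$. For fixed $T>0$ and $X\in\{\sigma_3,\sigma_+,\sigma_-\}$, there are numbers $z,z'$ such that, as $g\to0$,
\[
E(X(T))=zX+z'1+O(|g|^3),\qquad |z|\le1-\tfrac12g^2\Gamma_T+O(g^4).
\]
Moreover, $\Gamma_{N\tau}\to\infty$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $U(T,0)=1-igv_1-g^2v_2+O(|g|^3)$. Then
\[
v_1=\sum_i\{\sigma_-b_i^*(G_i)+\sigma_+b_i(G_i)\},\qquad v_2+v_2^*=v_1^2.
\]
The matrix $E(v_2)$ is diagonal, so $E(v_2)=\frac12E(v_1^2)+iY$ with $Y$ real and diagonal. Put $q=\sum_i\la G_i,\rho_iG_i\ra$ and $q'=\Gamma_T-q$. The term of order $g$ in $E(X(T))$ vanishes, and the coefficient of $g^2$ is
\[
q\,\sigma_-X\sigma_++q'\sigma_+X\sigma_--\tfrac12\{q\,\sigma_-\sigma_++q'\sigma_+\sigma_-,X\}+i[Y,X].
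\]
For $X=\sigma_3$ this equals $-\Gamma_T\sigma_3+(q-q')$. For $X=\sigma_\pm$ it equals $(-\frac12\Gamma_T\pm iy)\sigma_\pm$, with $y$ real. This proves the first claim.

For $T=N\tau$, periodicity gives
\[
G_i(u)=\sum_{j=0}^{N-1}e^{ij\tau(u-2\omega_0)}\int_0^\tau F_i(t,u)\,dt.
\]
Let $(i,m)$ be open. The integral is continuous in $u$, and at $u=u_m$ it equals $\tau f_{i,m}(u_m)\neq0$. The sum has modulus at least $N/2$ when $|u-u_m|\le1/(N\tau)$. Hence $\Gamma_{N\tau}$ grows at least linearly in $N$.
\end{proof}

\section{Convergence to time-periodic states}

\begin{theorem}[Convergence to time-periodic states]\label{main}
Assume (H1)--(H3). There is $g_0>0$ such that, for $0<|g|<g_0$, the following holds.
\begin{itemize}
\item[(i)] There are states $\omega^+_{g,t}=\omega^+_{g,t+\tau}$, independent of $\omega^\Sigma$, such that
\[
\lim_{N\to\infty}\omega\big(\alpha_g^{N\tau+t}(a)\big)=\omega^+_{g,t}(a)=\omega^+_{g,0}\big(\alpha_g^t(a)\big)
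\]
for all $a\in\cO$ and $t\in\R$.
\item[(ii)] The zero-energy resonance (\ref{res}) exists, satisfies $\Lambda\circ K_g=0$, and is given by
\[
\Lambda(A)=\frac1\tau\int_0^\tau\omega^+_{g,t}(A(t))\,dt.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $S_0=\max\{|\sigma_3|_*,|\sigma_+|_*,|\sigma_-|_*\}$. Expanding a matrix $X$ in the basis $1,\sigma_3,\sigma_\pm$ gives $|X|_*\le3S_0\|X\|$. Take $g$ so small that $\epsilon:=e^{cg^2}-1\le\frac14$. For a word with nonnegative times, Lemma \ref{reset} gives $|W|_*\le|E(W)|_*+\epsilon S\le3S_0+\epsilon S$. Hence
\[
S\le4S_0.
\]

By Lemma \ref{second}, we can fix $T=N\tau$, independent of $g$, with $\Gamma_T>8c$. For $X\in\{\sigma_3,\sigma_\pm\}$, the word $X(T)$ equals $\alpha_g^T(X)$ up to a phase. By (\ref{semi}) and Lemma \ref{reset},
\[
|X|_*=|X(T)|_*\le|E(X(T))|_*+4\epsilon S_0.
\]
Lemma \ref{second} now yields
\[
S_0\le\Big(1-g^2\big(\tfrac12\Gamma_T-4c\big)+O(|g|^3)\Big)S_0.
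\]
For small $g\ne0$ the factor is less than $1$. Therefore $S_0=0$ and $S=0$.

Every product of a matrix and of fields $b_i^\#(h)$ with $h\in C_c^\infty((0,\infty);\cB)$ is a multiple of a word with all times $0$. These products span a dense subspace of $\cO$, so $|a|_*=0$ for all $a$. Thus $\omega_s$ converges pointwise, as $s\to-\infty$, to a state $\omega_{g,0}^+$ that does not depend on $\omega^\Sigma$. By (\ref{group}),
\begin{equation}\label{limit}
\omega^+_{g,t}:=\omega^+_{g,0}\circ\alpha_g^t=\lim_{s\to-\infty}\omega\circ\alpha_g^{s,t}
\end{equation}
is $\tau$-periodic in $t$. Since $\alpha_g^{N\tau+t}=\alpha_g^{-N\tau,t}$, this proves (i).

(ii) By periodicity, (\ref{limit}) and dominated convergence, as $r\to\infty$,
\[
\overline\omega(e^{irK_g}A)=\frac1\tau\int_0^\tau\omega\big(\alpha_g^{t-r,t}(A(t))\big)\,dt\longrightarrow\frac1\tau\int_0^\tau\omega^+_{g,t}(A(t))\,dt.
\]
The limit functional is invariant under the group, so it annihilates the range of $K_g$. It equals (\ref{res}), because $z(z-K_g)^{-1}=\epsilon\int_0^\infty e^{-\epsilon r}e^{irK_g}\,dr$ for $z=-i\epsilon$.
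\end{proof}

\noindent\emph{Remarks.}
\begin{itemize}
\item[(1)] The case $\nu=2\omega_0$, which is set aside in the proof in [A-SF], needs no separate treatment.
\item[(2)] The theorem extends to all $\omega$-normal initial states. In the definition of $|\cdot|_*$, admit all states $\omega(B^*\cdot B)$ with $B$ a polynomial in matrices and fields. The only change in Lemma \ref{reset} is that links may also join the bracket to a field in $\alpha_0^s(B)$ or $\alpha_0^s(B^*)$. The terms containing such a marked link are bounded by a constant times the total weight of these links. This weight tends to $0$ as $s\to-\infty$, by the Riemann--Lebesgue lemma. Convex combinations of these states are norm-dense among the normal states.
\item[(3)] The exponential rate and the analyticity in $g$ discussed in [A-SF] rest on the complex translation. They are not part of the statement of Theorem 5.1 there, and we do not claim them.
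\end{itemize}

\section{Positivity of entropy production}

As in section 6 of [A-SF], let $n=2$ and $\beta_1\ne\beta_2$. Let $\delta_i$ generate the group $b_i^\#(h)\mapsto b_i^\#(e^{it(u-\mu_i)}h)$, and put $\delta_\omega=-\beta_1\delta_1-\beta_2\delta_2$. We assume that $\sup_t\|uf_i(t)\|<\infty$, so that $\delta_i(V(t))$ is defined and bounded. The heat drawn from reservoir $i$ and the entropy produced in one cycle are
\[
\Delta Q_i=\int_0^\tau\omega^+_{g,t}\big(\delta_i(gV(t))\big)\,dt,\qquad\Delta\Ent=-\beta_1\Delta Q_1-\beta_2\Delta Q_2.
\]
These do not depend on $\omega^\Sigma$, so we take $\omega^\Sigma$ to be the trace state. Then (\ref{balance}) applies to $U(t,0)$, which lies in the domain of $\delta_\omega$ by the Dyson series. The time derivative of its right side is $\omega\circ\alpha_g^t(\delta_\omega(gV(t)))$. Theorem \ref{main} therefore gives
\begin{equation}\label{rate}
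\Delta\Ent=\lim_{N\to\infty}\frac1N\,\Ent\big(\omega^{U(N\tau,0)}\big|\omega\big).
\end{equation}

For two reservoirs, a Jordan--Wigner transformation makes the model quadratic. For $\psi=(z,h_1,h_2)\in\C\oplus\h\oplus\h$, set
\[
d^*(\psi)=\big(z\sigma_++b_1^*(h_1)-\sigma_3b_2^*(h_2)\big)P_1.
\]
These operators and their adjoints satisfy the CAR, and even polynomials in them belong to $\cO$. With $e=(1,0,0)$ and $F(t)=(0,F_1(t),F_2(t))$, we have
\[
v(t)=d^*(F(t))d(e)+d^*(e)d(F(t)).
\]
Hence $U(t,s)d^*(\psi)U(s,t)=d^*(w(t,s)\psi)$, where the unitary $w$ solves
\begin{equation}\label{one}
i\partial_tw(t,s)=g\big(|F(t)\ra\la e|+|e\ra\la F(t)|\big)w(t,s),\qquad w(s,s)=1.
\end{equation}

On even polynomials, $\omega$ is the gauge-invariant quasi-free state with density $\rho=\frac12\oplus\rho_1\oplus\rho_2$. Indeed, both states vanish on a monomial unless it is even in each of the three summands. In that case both factorize, and the extra factors $P_1$ and $\sigma_3$ cancel, up to a gauge transformation.

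\begin{proposition}\label{klein}
Let $U=U(t,0)$ and $w=w(t,0)$. Then $\Ent(\omega^U|\omega)\ge2\|[\rho,w]\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
\end{proposition}

\begin{proof}
Restrict both states to the even polynomials over a finite-dimensional subspace. The restrictions are quasi-free, and their densities $A$ and $B$ are the compressions of $w\rho w^*$ and $\rho$. Their density matrices are even, so passing to the even subalgebra does not change their relative entropy. It equals
\[
\mathrm{tr}\big[A(\log A-\log B)+(1-A)(\log(1-A)-\log(1-B))\big].
\]
Expand the trace in eigenbases of $A$ and $B$, and use
\[
x\log\frac xy+(1-x)\log\frac{1-x}{1-y}\ge2(x-y)^2.
\]
This gives the lower bound $2\|A-B\|_2^2$. Finally, let the subspace increase to the whole space.
\end{proof}

Put $R=1\oplus e^{i\tau(u-2\omega_0)}\oplus e^{i\tau(u-2\omega_0)}$. Then $RF(t)=F(t+\tau)$ and $[R,\rho]=0$.

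\begin{lemma}\label{born}
Assume (H1) and (H2), and let two distinct channels be open. There are $\eta>0$ and a smooth wave function $h$, supported in one reservoir on an interval $I$ of length less than $\nu$, such that, for small $g$,
\[
\liminf_{s\to-\infty,\ t\to\infty}\|[\rho,w(t,s)]h\|\ge\eta g^2.
\]
\end{lemma}

\begin{proof}
Let $(i,m)$ and $(j,l)$ be the two channels. Let $I\subset(0,\infty)$ be a compact interval of length less than $\nu$ that contains none of the points $u_r$. Let $h$ be smooth and supported in $I$, in reservoir $i$. The function
\[
\zeta(t)=\int_t^{t+\tau}\la F(s),(R^*-1)^{-1}h\ra\,ds
\]
satisfies $\zeta'(t)=\la F(t),h\ra$, and it is $O(|t|^{-3})$ by Lemma \ref{decay}. Substitute
\[
\psi(t)=h-ig\,\zeta(t)e-g^2\int_{-\infty}^t\zeta(s)F(s)\,ds
\]
into (\ref{one}). The only term left over is $g^3\int_{-\infty}^t\zeta(s)\la F(t),F(s)\ra\,ds\;e$, which is integrable in $t$ by Lemma \ref{decay}. By Duhamel's formula,
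\[
\limsup_{s\to-\infty,\ t\to\infty}\|w(t,s)h-h+g^2Qh\|\le C|g|^3,\qquad Qh:=\int_\R\zeta(t)F(t)\,dt.
\]
The same holds for $\rho h$. So it suffices to choose $h$ with $\rho Qh\ne Q\rho h$.

Inserting the Fourier series of the form factors gives
\[
\zeta(t)=i\sum_r\int_Ie^{-it(u-u_r)}\frac{\la f_{i,r}(u),h(u)\ra}{u-u_r}\,du,\qquad F_j(t,u')=\sum_re^{it(u'-u_r)}f_{j,r}(u').
\]
The intervals $I-u_r$ are disjoint. With $k=l-m$ and $I$ close to $u_m$, Fourier inversion gives, for $u\in I$,
\begin{equation}\label{amp}
(Qh)_j(u+k\nu)=2\pi i\sum_r\frac{\la f_{i,r}(u),h(u)\ra}{u-u_r}\,f_{j,r+k}(u+k\nu).
\end{equation}
Take $h(u)=\chi(u)f_{i,m}(u_m)$, with $\chi\ne0$ a smooth scalar function supported in $I$. As $u\to u_m$, the coefficient of $\chi(u)$ in the term $r=m$ diverges, because $f_{i,m}(u_m)\ne0$ and $f_{j,l}(u_l)\neq0$. The sum of the other coefficients stays bounded, by the Cauchy--Schwarz and Bessel inequalities. So, if $I$ is close enough to $u_m$, (\ref{amp}) is non-zero wherever $\chi$ is.

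The corresponding component of $\rho Qh-Q\rho h$ is (\ref{amp}) multiplied by $\rho_j(u+k\nu)-\rho_i(u)$. This factor has at most one zero, since either $\beta_i\neq\beta_j$, or $i=j$ and $k\ne0$.
\end{proof}

\begin{theorem}[Positivity of entropy production]\label{positive}
Let $n=2$ and $\beta_1\neq\beta_2$. Assume (H1), (H2) and $\sup_t\|uf_i(t)\|<\infty$, and let at least two channels be open. Then there is $c'>0$ such that $\Delta\Ent\ge c'g^4>0$ for all small $g\ne0$.
\end{theorem}

\begin{proof}
Put $Y=[\rho,w(N\tau,0)]$. By (\ref{one}), $R^{-p}YR^p=[\rho,w((N-p)\tau,-p\tau)]$. Hence Lemma \ref{born} provides $p_0$, independent of $N$, such that
\[
\|YR^ph\|\ge\tfrac12\eta g^2\qquad\text{for }p_0\le p\le N-p_0.
\]
Since $|I|<\nu$, Parseval's identity gives $\sum_p|\la R^ph,\psi\ra|^2\le\nu\|h\|_\infty^2\|\psi\|^2$ for every $\psi$. Apply this to the images under $Y^*$ of an orthonormal basis, and sum. This yields
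\[
\nu\|h\|_\infty^2\|Y\|_2^2\ge\sum_p\|YR^ph\|^2\ge\tfrac14(N-2p_0)\eta^2g^4.
\]
The claim follows from Proposition \ref{klein} and (\ref{rate}).
\end{proof}

If $\beta_1<\beta_2$ and $\Delta Q_1>0$, the theorem gives the strict Carnot bound $(\Delta Q_1+\Delta Q_2)/\Delta Q_1<1-\beta_1/\beta_2$.

Two channels are open whenever both reservoirs are coupled in second order. With a single open channel we make no claim, and $\Delta\Ent$ can vanish (Example 3). Theorem 6.3 of [A-SF] is stated without this proviso, but its proof needs it as well: the $2\times2$ matrix in the proof of Proposition 6.1 there is singular when only one term of its sum is non-zero.

\section*{Appendix A. The role of the hypotheses}

These examples are not used in the proofs. Take $n=2$, $f_1=0$, $\mu_i=0$, $2\omega_0=3$ and $\nu=2$, so that $\tau=\pi$. In the first two examples,
\[
f_2(t,u)=\phi(u)(e_1\cos2t+e_2\sin2t),
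\]
where $e_1,e_2\in\cB$ are real and orthonormal, and $\phi$ is a real even polynomial times a Gaussian, with $\phi(3)\ne0$. Then (A1), (A2) and the displayed form of (A3) in [A-SF] hold, and the glued form factor is an analytic test function.

Since $f_1=0$, the parity $P_1$ is conserved, and (\ref{one}) gives
\[
\omega(\alpha_g^t(\sigma_+))=\omega^\Sigma(\sigma_+)\,\overline{y(t)},\qquad y(t)=e^{-3it}\la e,w(t,0)e\ra.
\]
Eliminating the reservoir component in (\ref{one}), we find $y(0)=1$ and
\[
y'(t)=-3iy(t)-g^2\int_0^tds\int_\R du\,J(u)e^{-iu(t-s)}y(s).
\]
Here $J(u)=\frac12\{\phi_+(u-2)^2+\phi_+(u+2)^2\}$ and $\phi_+=\phi\,\mathbf 1_{u>0}$. The same equation determines the survival amplitude of $(1,0)\in\C\oplus L^2(\R)$ under the selfadjoint operator
\[
\begin{pmatrix}3&g\la\sqrt J,\cdot\,\ra\\ g\sqrt J&u\end{pmatrix}.
\]
Thus $y$ is the Fourier transform of the spectral measure of this vector. The measure has an atom at $x$ if $\sqrt J/(u-x)\in L^2$ and
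\[
\Phi(x):=x-3+g^2\int\frac{J(u)}{u-x}\,du=0.
\]
Suppose that, in addition, $e^{ix\tau}\ne1$. Then the Ces\`aro means of $e^{ixN\tau}y(N\tau)$ have a positive limit, whereas they would tend to $0$ if $y(N\tau)$ converged. So convergence fails whenever $\omega^\Sigma(\sigma_+)\neq0$.

\medskip\noindent\emph{Example 1: the form factor does not vanish at zero.}
Let $\phi(u)=e^{-u^2}$. Then (H3) holds. The function $J$ jumps at $-2$, so $\Phi$ increases from $-\infty$ to $+\infty$ on $(-\infty,-2)$. Its zero there tends to $-2$ as $g\to0$, and hence satisfies $e^{ix\tau}\ne1$ for small $g\neq0$. Convergence fails.

\medskip\noindent\emph{Example 2: no channel is open.}
Let $\phi(u)=u^2(u^2-1)(u^2-25)e^{-\theta u^2}$. Then (H2) holds, and $J$ has a double zero at $3$. The integral
\[
\int\frac{J(u)}{u-3}\,du=\frac12\int_0^\infty\phi(u)^2\Big(\frac1{u-1}+\frac1{u-5}\Big)du
\]
is positive for small $\theta>0$ and negative for large $\theta$. Choose $\theta$ so that it vanishes. Then $x=3$ is an atom for every $g$, and $e^{3i\tau}=-1$. Convergence fails.

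\medskip\noindent\emph{Example 3: exactly one channel is open.}
Let $f_2(t,u)=e^{-im\nu t}\phi(u)e_1$, with $m\ge0$ and $\phi(u)=u^2e^{-u^2}$. Then (H1)--(H3) hold. Since $F_2(t)=e^{it(u-u_m)}\phi e_1$, differentiation gives
\[
\alpha_g^t\big(\delta_2(gV(t))\big)=\frac d{dt}\,U(0,t)\big(gv(t)+u_m\sigma_+\sigma_-\big)U(t,0).
\]
The right side is the derivative of a bounded function, so $\Delta\Ent=0$.

\end{document}
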